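# SHARP LARGE DEVIATIONS FOR OPTIMALLY CONTROLLED FINITE MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

A Markov decision chain with finitely many states and compact action sets is controlled so as to minimize the probability that its cost over $n$ periods exceeds $nc$. Under a simultaneous Doeblin condition, and for almost every threshold $c$, the optimal probability from the recurrent state is shown to be $n^{-\alpha+o(1)}e^{-nI(c)}$, where $\alpha=\sigma^2I''(c)/2$. The rate $I$ and the variance $\sigma^2$ are both determined by the risk-sensitive average cost problem. No smoothness, convexity or uniqueness is assumed, and the optimality equation need not be solvable. At nondegenerate, nonlattice thresholds the factor $n^{o(1)}$ converges to a positive constant. For irreducible models the same results hold when the probability is maximized. Every $\alpha>0$ occurs.

**1. Introduction.** The risk-sensitive average criterion is meant to protect a controller against the rare event that the average cost is large. This work determines how small the probability of that event can be made. Let $Z_n$ be the cost of the first $n$ periods, and let $J^*(\lambda,z)$ be the optimal $\lambda$-sensitive average cost at a state $z$ that is recurrent under every stationary policy. Put $\Lambda(\lambda)=\lambda J^*(\lambda,z)$, and let $I$ be its convex conjugate. The main result, Theorem 3.3, states that for almost every $c$ in the large deviations range,

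$$
\inf_\pi P_z^\pi[Z_n>nc]=n^{-\alpha+o(1)}e^{-nI(c)},\qquad \alpha=\frac{\sigma^2I''(c)}2 .
$$

Here $\sigma^2$ is the largest asymptotic variance of the cost among the twisted chains of the policies that are optimal at $\lambda=I'(c)$. Theorem 3.5 gives exact asymptotics under nondegeneracy conditions. Without control $\sigma^2I''(c)=1$, which yields the factor $n^{-1/2}$ of Bahadur and Ranga Rao [2]. With control, $\alpha$ can be any number in $[1/2,\infty)$. Thus a stationary risk-sensitive policy attains the optimal exponential rate, but it can miss the optimal probability by an arbitrarily large power of the horizon.

The risk-sensitive average criterion originates with Howard and Matheson [11]. Cavazos-Cadena and Hernández-Hernández [4] characterized $J^*$ for all $\lambda>0$ under the simultaneous Doeblin condition, a setting in which the optimality equation can fail. The duality between this criterion and the control of rare events has been developed on the logarithmic scale, for investment models in [14, 15, 9] and for Markov decision processes in [7]. Exact asymptotics for uncontrolled chains can be found in [12]. Sharp results are also available for complete markets, where the control problem reduces to the Neyman–Pearson lemma; see [3], and [6] for the corresponding testing problem. The polynomial factor for a general controlled chain does not seem to have appeared in the literature. Related phenomena are the anomalous exponents of controlled martingales in the central limit regime [1] and the logarithmic terms in vanishing viscosity limits [5]. The comparison argument below is modeled on the barrier method for Hamilton–Jacobi equations, and the last section adapts the approximate coupling of nonlattice random walks [13].

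Section 2 presents the model, an example and the plan of the proof. The theorems are stated in Section 3, after a substitute for the optimality equation has been constructed. Section 4 contains the basic second-order estimate, from which Theorem 3.3 is derived in Section 5. Theorem 3.5 is proved in Sections 6 and 7.

NOTATION. The letters $K$ and $\kappa$ denote positive constants that may change from line to line. The bounded Lipschitz distance between probability measures is denoted by $d$.

**2. Decision model and plan of the work.** The state space $S$ is finite, each action set $A(x)$ is a nonempty compact metric space, and $\mathbb K$ is the set of admissible pairs $(x,a)$. When $a$ is applied at $x$, the next state $y$ and the cost $\xi$ are drawn from a law $Q(\cdot|x,a)$ on $S\times[-b,b]$ that is weakly continuous in $a$. The transition probabilities are denoted by $p_{xy}(a)$, and the state at time $t$ by $X_t$. The model of [4] is the case of finite action sets with $\xi=C(x,a)$.

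*Policies.* A policy may randomize and may use all past states, actions and costs. The stationary policies form the compact set $\mathbb F=\prod_xA(x)$.

*Performance index.* Two problems are treated together and are distinguished by a sign $\varsigma$:

$$
V_n(x,s):=\begin{cases}\inf_\pi P_x^\pi[Z_n>s],&\varsigma=1,\\ \sup_\pi P_x^\pi[Z_n\ge s],&\varsigma=-1.\end{cases}
$$

The symbol $\operatorname{opt}$ means infimum in the first case and supremum in the second. The theorems allow $s$ to be perturbed, so they hold for strict and weak inequalities alike. The choices above make the model semicontinuous. Hence the dynamic programming theorem [10, Chapter 3] gives

$$
V_n=\mathcal TV_{n-1},\qquad \mathcal Tu(x,s):=\operatorname{opt}_a\int u(y,s-\xi)\,Q(dy,d\xi|x,a), \tag{2.1}
$$

with Borel optimal selectors.

ASSUMPTION 2.1. One of the following holds.

(a) $\varsigma=1$, some state $z$ is accessible from every state under every $f\in\mathbb F$, and the positive numbers $p_{xy}(a)$ are bounded away from zero.

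(b) Every $f\in\mathbb F$ induces an irreducible chain. In this case $z$ is any fixed state.

For finite action sets, (a) is the simultaneous Doeblin condition of [4]. If $T$ is the first positive hitting time of $z$, then in both cases

$$
P_x^\pi[T>n]\le Ke^{-\kappa n}\qquad\text{for all }x,\pi,n. \tag{2.2}
$$

To see this, start from $\{z\}$ and repeatedly adjoin the states from which every action enters the current set with positive probability. The procedure exhausts $S$, since otherwise some stationary policy would avoid $z$. Compactness then gives a uniform lower bound for $P_x^\pi[T\le|S|]$. The same argument applies to kernels whose densities with respect to $Q$ are bounded below.

*The problem.* Let $S_f$ be the recurrent class of $f\in\mathbb F$. It contains $z$ and is locally constant in $f$. Let $e^{\Lambda_f(\lambda)}$ be the Perron root of the matrix

$$
\Big[\int e^{\lambda\xi}\,Q(\{y\}\times d\xi|x,f(x))\Big]_{x,y\in S_f}.
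$$

The function $\Lambda_f$ is convex and analytic, with $\Lambda_f(0)=0$ and $|\Lambda_f'|\le b$. It and its derivatives are jointly continuous in $(f,\lambda)$. As usual, $\Lambda_f'$ and $\Lambda_f''$ are the stationary mean and the asymptotic variance of the cost for the chain twisted by the Perron vector. Set

$$
\Lambda(\lambda):=\operatorname{opt}_f\Lambda_f(\lambda),\qquad \mathbb F(\lambda):=\{f:\Lambda_f(\lambda)=\Lambda(\lambda)\},\qquad U(\lambda):=\bigcup_{f\in\mathbb F(\lambda)}S_f .
$$

When $\varsigma=1$, Lemma 3.1 below implies that $\Lambda(\lambda)/\lambda$ is the optimal risk-sensitive average cost

$$
J^*(\lambda,z)=\inf_\pi\limsup_n\frac1{\lambda n}\log E_z^\pi e^{\lambda Z_n}.
$$

In this case $\Lambda$ need not be convex. Define

$$
\sigma^2(\lambda):=\begin{cases}\max_{f\in\mathbb F(\lambda)}\Lambda_f''(\lambda),&\varsigma=1,\\ \min_{f\in\mathbb F(\lambda)}\Lambda_f''(\lambda),&\varsigma=-1,\end{cases}
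\qquad\quad I(c):=\sup_{\lambda\ge0}\,[\lambda c-\Lambda(\lambda)].
$$

The ratio $\Lambda(\lambda)/\lambda$ is nondecreasing on $(0,\infty)$; let $c_-$ and $c_+$ be its infimum and supremum. The function $I$ is finite, convex and nondecreasing on $(-\infty,c_+)$. For $c\in(c_-,c_+)$ it is positive, and the supremum defining it is attained in $(0,\infty)$. The maximizer is $I'(c)$ whenever this derivative exists. The problem is to find the size of $V_n(x,nc)$ for $c$ in this range.

EXAMPLE 2.2. There is a single state. Let $p\ne q$ be positive probability vectors on a finite set. An action is a probability vector $a$ whose entries are at least a small number $\eta>0$, and the cost is $-\varsigma\log(a_i/q_i)$ with probability $p_i$. This describes a gambler who minimizes the chance of a shortfall ($\varsigma=1$) or maximizes the chance of reaching a goal ($\varsigma=-1$).

Let $\lambda>0$, with $\lambda<1$ if $\varsigma=-1$. Put $\omega=1/(1+\varsigma\lambda)$ and $F(\omega)=\log\sum_iq_i(p_i/q_i)^\omega$. For small $\eta$ the optimal action is proportional to $q_i(p_i/q_i)^\omega$, and

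$$
\Lambda(\lambda)=F(\omega)/\omega,\qquad \Lambda''(\lambda)=\omega^3F''(\omega),\qquad \sigma^2(\lambda)=\omega^2F''(\omega).
$$

At $c=\Lambda'(\lambda)$, Theorem 3.5 applies by Remark 3.6(i), and it gives $\alpha=(1+\varsigma\lambda)/2$. Together with uncontrolled chains, these models realize every $\alpha>0$.

*Plan of the proof.* Suppose that $t$ periods and a budget $s=tv$ remain. If the controller uses the action that is optimal for the coefficient $I'(v)$, one step reproduces the function $e^{-tI(v)}$ up to the twisted mean of $\exp\{-I''(v)(\xi-v)^2/(2t)\}$. The product of these factors over $t\le n$ suggests the power $n^{-\alpha}$.

Three difficulties must be overcome. First, an eigenfunction may not exist; Lemma 3.1 replaces it. Second, optimal policies may vary irregularly with $\lambda$; this is handled by working with long blocks at points of approximate continuity of $\sigma^2$. Third, the controller may steer $v$ far from $c$; the comparison functions of Section 5 show that nothing is gained by doing so.

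**3. Deviation functions and main results.** Given $h_\lambda:S\to\mathbb R$, define the *regret* and the twisted kernel by

$$
r_\lambda(x,a):=\varsigma\Big[\log\int e^{\lambda\xi+h_\lambda(y)}Q(dy,d\xi|x,a)-\Lambda(\lambda)-h_\lambda(x)\Big],
$$

$$
Q_\lambda(dy,d\xi|x,a):=e^{\lambda\xi+h_\lambda(y)-h_\lambda(x)-\Lambda(\lambda)-\varsigma r_\lambda(x,a)}\,Q(dy,d\xi|x,a).
$$

An action with zero regret is called *conserving*. Let $\tilde E$ denote expectation under $Q_\lambda$, and let $R_N$ be the total regret of the first $N$ actions. For every nonnegative function $G$ of the first $N$ steps,

$$
E_x^\pi\big[e^{\lambda Z_N-N\Lambda(\lambda)+h_\lambda(X_N)-h_\lambda(x)}G\big]=\tilde E_x^\pi\big[e^{\varsigma R_N}G\big]. \tag{3.1}
$$

By (2.2), $N$ may be replaced by $T$.

LEMMA 3.1. *Fix $\lambda_0$ and put $U=U(\lambda_0)$. There is a locally Lipschitz family $(h_\lambda)_{\lambda\in\mathbb R}$, with $h_\lambda(z)=0$, that has the following properties.*

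(i) *$r_\lambda\ge0$ for every $\lambda$.*

(ii) *For $\lambda$ near $\lambda_0$, every $x\in U$ has a conserving action, all such actions keep the chain in $U$, and $h_\lambda$ does not depend on $\lambda$ outside $U$. In case* (b), *$U=S$ and this holds for every $\lambda$.*

(iii) *$r_{\lambda_0}(x,a)=0$ if and only if $x\in S_f$ and $a=f(x)$ for some $f\in\mathbb F(\lambda_0)$.*

(iv) *$r_\lambda(x,f(x))\le K|\Lambda_f(\lambda)-\Lambda(\lambda)|$ for $f\in\mathbb F$, $x\in S_f$ and $\lambda$ in a compact set.*

PROOF. Two observations apply to any locally bounded family with $h_\lambda(z)=0$. First, pairing with the left Perron vector of $f$ shows that $e^{\Lambda_f-\Lambda}$ is an average of $e^{\varsigma r_\lambda(x,f(x))}$ over $x\in S_f$, with weights bounded below. Thus (i) implies (iv).

Second, let $f$ be conserving at $\lambda$ on $U$, and suppose that it keeps the chain in $U$. By (3.1) and (2.2), for $\mu$ near $\lambda$,

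$$
E_x^f\,e^{\mu Z_T-T\Lambda(\mu)}=e^{h_\lambda(x)+O(|\mu-\lambda|)},\qquad x\in U. \tag{3.2}
$$

If $r_\mu\ge0$, applying (3.1) at $\mu$ to the left side gives $\varsigma(h_\mu-h_\lambda)\le K|\mu-\lambda|$ on $U$. By symmetry, (i) and (ii) imply the Lipschitz property near $\lambda_0$.

*Case* (b). Let $e^{h_\lambda}$ be the Perron vector of some $f\in\mathbb F(\lambda)$. Substituting an action of negative regret at one state would strictly improve the Perron root, so (i) holds. Substituting a conserving action gives another optimal policy. Together with the two observations, this proves all the assertions.

*Case* (a). Put $L_\lambda H(x,a)=\int e^{\lambda\xi-\Lambda(\lambda)}H(y)\,Q(dy,d\xi|x,a)$. For $\eta\ge0$ let $H^0$ be the indicator of $z$, and set

$$
H^{m+1}(z)=1,\qquad H^{m+1}(x)=e^{-\eta}\min_aL_\lambda H^m(x,a)\quad(x\ne z).
$$

These functions increase with $m$, are continuous in $(\lambda,\eta)$, and are positive for $m\ge|S|$. Let $H_\lambda\le\infty$ be their limit when $\eta=0$. For $x\neq z$ and every $f\in\mathbb F$, compactness and induction give

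$$
H_\lambda(x)=\min_aL_\lambda H_\lambda(x,a),\qquad H_\lambda(x)\le E_x^fe^{\lambda Z_T-T\Lambda(\lambda)}. \tag{3.3}
$$

If $f\in\mathbb F(\lambda)$, the last expectation is, on $S_f$, the Perron vector of $f$ normalized at $z$. Hence $H_\lambda$ is finite on $S_f$, and $\min_aL_\lambda H_\lambda(z,a)\le1$.

Let $f'$ select a minimizing action at every state. Then $H_\lambda$ is finite on $S_{f'}$, and $L_\lambda H_\lambda(x,f'(x))\le H_\lambda(x)$ there. Since $\Lambda_{f'}\ge\Lambda$, the Perron–Frobenius theorem forces equality and $f'\in\mathbb F(\lambda)$. In particular, the equation in (3.3) holds at $z$. The same theorem shows that every $f\in\mathbb F(\lambda)$ uses minimizing actions on $S_f$. Consequently $U(\lambda)$ is the set of states reachable from $z$ by minimizing actions. Following a shortest such path shows that each minimizing action at a state of $U(\lambda)$ is used by some optimal policy on its recurrent class.

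For $x\in U$, $H_\lambda(x)$ is continuous at $\lambda_0$. Indeed, it is lower semicontinuous as an increasing limit, and upper semicontinuous by (3.3) and (3.2), the latter applied with $\log H_{\lambda_0}$.

Let $\mathbb K'$ be the set of pairs with $x\in U$ that can leave $U$. It is compact, because positive transition probabilities are bounded away from zero, and $L_{\lambda_0}H_{\lambda_0}>H_{\lambda_0}$ on it. Hence there are $m\ge|S|$ and $\eta>0$ such that the function $H^\circ=H^m$, computed with $(\lambda_0,\eta)$, satisfies $L_{\lambda_0}H^\circ>H_{\lambda_0}$ on $\mathbb K'$. Also $L_{\lambda_0}H^\circ\ge e^\eta H^\circ$ off $z$, and $H^\circ\le H_\lambda$ for $\lambda$ near $\lambda_0$.

Define $e^{h_\lambda}=H_\lambda$ on $U$ and $e^{h_\lambda}=H^\circ$ elsewhere. For $\lambda$ near $\lambda_0$ the regret is positive outside $U$ and on $\mathbb K'$, and no pair in $\mathbb K'$ is minimizing in (3.3). On the remaining pairs the regret is nonnegative and vanishes exactly at the minimizers. This proves the lemma near $\lambda_0$.

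Finally, such a local family exists around every real number, and (i) is a system of linear inequalities in $e^{h_\lambda}$. A partition of unity therefore extends the family to $\mathbb R$. $\square$

LEMMA 3.2. *If $v<c_+$, there is $K_0$ such that $V_n(x,s)\ge e^{-K_0n}$ for all $x\in S$, $s\le nv$ and large $n$.*

PROOF. Choose $\lambda>0$ with $\Lambda(\lambda)>\lambda v$. Take any policy if $\varsigma=1$, and a conserving policy if $\varsigma=-1$. By (3.1),

$$
\kappa e^{n\Lambda(\lambda)}\le E_x^\pi e^{\lambda Z_n}\le e^{\lambda nv}+e^{\lambda bn}P_x^\pi[Z_n>nv].\qquad\square
$$

THEOREM 3.3. *Under Assumption 2.1, the following holds for Lebesgue almost every $c\in(c_-,c_+)$. Put*

$$
\lambda_0=I'(c),\qquad \alpha=\tfrac12\,\sigma^2(\lambda_0)\,I''(c).
$$

*Then, for $x\in U(\lambda_0)$ and $s_n=nc+O(\sqrt n)$,*

$$
V_n(x,s_n)=n^{-\alpha+o(1)}\,e^{-nI(s_n/n)}.
$$

*Moreover, $\alpha\ge1/2$ if $\varsigma=1$, and $0\le\alpha\le1/2$ if $\varsigma=-1$.*

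The set $U(\lambda_0)$ always contains $z$, and it equals $S$ in case (b). By monotonicity in $c$, the theorem also gives $n^{-1}\log V_n(z,nc)\to-I(c)$ for every $c\in(c_-,c_+)$.

DEFINITION 3.4. A threshold $c\in(c_-,c_+)$ is *regular* if $\lambda c-\Lambda(\lambda)$ has a unique maximizer $\lambda_0$ in $[0,\infty)$ and the following conditions hold.

(i) Near $\lambda_0$, $\Lambda$ is $C^3$ and $h_\lambda$ is $C^2$, and $\Lambda''(\lambda_0)>0$.

(ii) There is $f_0\in\mathbb F(\lambda_0)$ with $S_{f_0}=U(\lambda_0)$ such that

$$
d\big(Q(\cdot|x,a),Q(\cdot|x,f_0(x))\big)^2\le K\,r_{\lambda_0}(x,a),\qquad x\in S_{f_0},\ a\in A(x).
$$

A *loop* is a path from $z$ to $z$ each of whose steps $(y,\xi)$ lies in the support of the kernel of $f_0$. A regular threshold is *nonlattice* if $f_0$ is aperiodic on $S_{f_0}$ and the differences between the costs of equally long loops are dense in $\mathbb R$.

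THEOREM 3.5. *Under Assumption 2.1, let $c$ be regular and put $\alpha=\sigma^2(\lambda_0)/(2\Lambda''(\lambda_0))$. For $x\in U(\lambda_0)$ and $s_n=nc+O(\sqrt n)$, the sequence*

$$
n^\alpha e^{nI(s_n/n)}V_n(x,s_n)
$$

*is eventually bounded above and away from zero. If $c$ is nonlattice, it converges to $C_*e^{h_{\lambda_0}(x)}$, where $C_*\in(0,\infty)$ depends on neither $x$ nor $(s_n)$.*

REMARK 3.6. (i) Suppose that the maximizer $\lambda_0$ is unique and that each $x\in U$ has a unique conserving action $f_0(x)$. Suppose also that one of the following holds:

- The actions $f_0(x)$ are isolated.
- Near $f_0(x)$ the set $A(x)$ is open in a Euclidean space, $Q$ is Lipschitz in $a$, the integrals $\int e^{\lambda\xi}Q(\{y\}\times d\xi|x,a)$ are $C^3$ in $(\lambda,a)$, and $r_{\lambda_0}(x,\cdot)$ has a positive definite Hessian at $f_0(x)$.

Then $\operatorname{opt}_a\log\int e^{\lambda\xi+h(y)}dQ$ is locally $C^3$ in $(\lambda,h)$, and its derivative in $h$ on $U$ is an irreducible stochastic matrix. By the implicit function theorem, $c$ is regular provided $\Lambda''(\lambda_0)>0$.

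(ii) Let $\varsigma=1$, and let $c$ be as in either theorem. A stationary policy outside $\mathbb F(\lambda_0)$ has a smaller exponential rate. A policy in $\mathbb F(\lambda_0)$ gives a probability of order $n^{-1/2}e^{-nI(c)}$ from $z$, by Theorem 3.5 applied to its own chain. Thus every fixed stationary policy loses at least the factor $n^{\alpha-1/2+o(1)}$.

(iii) If the action sets are finite, then outside a discrete set of $\lambda$ all optimal $\Lambda_f$ coincide locally with $\Lambda$. Hence $\alpha=1/2$ for almost every $c$ when $\varsigma=1$.

**4. A second-order estimate.** The first lemma identifies the thresholds at which Theorem 3.3 will be proved.

LEMMA 4.1. *For almost every $c\in(c_-,c_+)$, the derivatives $\lambda_0=I'(c)$ and $\beta=I''(c)$ exist. Moreover, either $\beta=0$ and $\varsigma=-1$, or else $\beta>0$, the function $\sigma^2(\cdot)$ is approximately continuous at $\lambda_0$, and*

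$$
\Lambda(\lambda)=\Lambda(\lambda_0)+c(\lambda-\lambda_0)+\frac{(\lambda-\lambda_0)^2}{2\beta}+o((\lambda-\lambda_0)^2). \tag{4.1}
$$

PROOF. The function $\Lambda$ is locally semiconcave if $\varsigma=1$ and convex if $\varsigma=-1$, and $\sigma^2(\cdot)$ is semicontinuous. Thus, outside a null set $\mathcal N$, $\Lambda$ has a second-order expansion and $\sigma^2$ is approximately continuous.

The monotone function $I'$ is differentiable almost everywhere. A set on which a monotone function has positive derivative, and whose image is null, is itself null. Hence $\lambda_0\notin\mathcal N$ for almost every $c$ with $\beta>0$. The coefficients in (4.1) are obtained by letting $v\to c$ in $\Lambda(I'(v))=vI'(v)-I(v)$.

Finally, let $\varsigma=1$ and $f\in\mathbb F(\lambda_0)$. For $\lambda\ge0$ one has $\Lambda_f(\lambda)\ge\Lambda(\lambda)\ge\lambda c-I(c)$, with equality at $\lambda_0$. Therefore $\Lambda_f'(\lambda_0)=c$, and a quadratic upper bound for $\Lambda_f$ gives $I(v)\ge I(c)+\lambda_0(v-c)+\kappa(v-c)^2$ near $c$. So $\beta>0$. $\square$

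For the rest of this section fix such a $c$ with $\beta>0$. Write $\sigma^2=\sigma^2(\lambda_0)$ and $\rho=|\lambda-\lambda_0|$, and let $\mathbb K_0$ be the zero set of $r_{\lambda_0}$.

LEMMA 4.2. *There are $g,j:S\to\mathbb R$ such that, with $\zeta=\xi-c+g(y)-g(x)$, every $(x,a)\in\mathbb K_0$ satisfies*

$$
\int\zeta\,dQ_{\lambda_0}(\cdot|x,a)=0,\qquad \varsigma\int[\zeta^2-\sigma^2+j(y)-j(x)]\,dQ_{\lambda_0}(\cdot|x,a)\le0. \tag{4.2}
$$

PROOF. Consider the model on $U$ with admissible pairs $\mathbb K_0$ and kernel $Q_{\lambda_0}$. It satisfies (2.2). By the risk-neutral optimality equation [8], for every continuous reward $q$ with best stationary average $\gamma$, there is a function $u$ such that $q(x,a)+\int u(y)\,dQ_{\lambda_0}-u(x)\le\gamma$ on $\mathbb K_0$.

On their recurrent classes, the stationary policies of this model are exactly the members of $\mathbb F(\lambda_0)$. Each has mean cost $\Lambda_f'(\lambda_0)=c$, by (4.1). Thus some $g$ makes the first integral in (4.2) nonpositive. Its stationary mean is zero under each of these policies, and every pair of $\mathbb K_0$ is recurrent under one of them, by Lemma 3.1(iii). Hence the integral vanishes.

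The stationary mean of $\zeta^2$ under $f$ is now $\Lambda_f''(\lambda_0)$, so the reward $\varsigma\int\zeta^2dQ_{\lambda_0}$ yields $j$. Extend $g$ and $j$ by zero outside $U$. $\square$

Given $N$, $\lambda$, $v$, $L$ and $\theta>0$, put $D=Z_N-Nv$ and $G=D^2+L|D|$, and define

$$
\Gamma(x):=\log\operatorname{opt}_\pi\tilde E_x^\pi\,e^{\varsigma R_N-\theta G}.
$$

THEOREM 4.3. *Given $\varepsilon,L_0>0$, there are $N$ and $\delta>0$ such that, whenever $|L|\le L_0$ and $\max\{\rho,|v-c|,\theta\}\le\delta$,*

$$
\begin{aligned}
\Gamma(x)&\ge-\theta N\sigma^2-\varepsilon N(\theta+\rho^2),\qquad x\in S,\\
\Gamma(x)&\le-\theta N\sigma^2+\varepsilon N(\theta+\rho^2),\qquad x\in U.
\end{aligned}
$$

*The upper bound remains true when only policies that stay in $U$ are allowed.*

PROOF. In this proof $K$ does not depend on $N$, and $N\delta\le1$. Let $W_t$ be the sum of the first $t$ values of $\zeta$. Since $|D-W_N|\le K$,

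$$
|G-W_N^2|\le K(1+|W_N|),\qquad |G|\le KN^2. \tag{4.3}
$$

*A bound for every policy.* Let $\gamma>0$. By continuity and compactness there is $K_\gamma$ with the following property. For $\lambda$ close to $\lambda_0$ and all $(x,a)\in\mathbb K$, if $Q_\lambda$ replaces $Q_{\lambda_0}$ in (4.2), then the absolute value of the first expression and the second expression are both at most $\gamma+K_\gamma r_\lambda(x,a)$.

Suppose that $\tilde E_x^\pi R_N\le\eta$. In the expansion $W_N^2=\sum_t\zeta_t^2+2\sum_tW_t\zeta_t$, the last sum has expectation at most $KN(N\gamma+K_\gamma\eta)$ in absolute value. Choose $\gamma$ and then $\eta$ small, depending on $N$. This gives $\tilde EW_N^2\le KN$ and $\varsigma(\tilde EW_N^2-N\sigma^2)\le K$. By (4.3), if $N$ is large,

$$
\varsigma(\tilde EG-N\sigma^2)\le K\sqrt N\le\varepsilon N/2 .
$$

Since $R_N\ge0$ and $\log\tilde Ee^{-\theta G}=-\theta\tilde EG+O(\theta^2N^4)$, it follows for small $\theta$ that

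$$
\varsigma\big[\log\tilde E_x^\pi e^{\varsigma R_N-\theta G}+\theta N\sigma^2\big]\ge-\varepsilon N\theta. \tag{4.4}
$$

If instead $\tilde ER_N>\eta$, then $\varsigma\log\tilde Ee^{\varsigma R_N}\ge\eta/(1+KN)$, because $0\le R_N\le KN$. So (4.4) again holds for small $\theta$.

*A matching policy.* By approximate continuity, choose $\mu=\mu(\lambda)$ so that $|\mu-\lambda|=o(\rho)$ and $\sigma^2(\mu)\to\sigma^2$ as $\lambda\to\lambda_0$, with $\mu(\lambda_0)=\lambda_0$. Choose $f\in\mathbb F(\mu)$ with $\Lambda_f''(\mu)=\sigma^2(\mu)$.

Let $q$ be the quadratic polynomial in (4.1), and put $\psi=\varsigma(\Lambda_f-q)$. Then $|\psi''|\le K$ and $\psi(\mu)=o(\rho^2)$, while $\psi\ge-o(\rho^2)$ on $[\lambda_0-3\rho,\lambda_0+3\rho]$. Evaluating at $\mu\pm\rho$ gives $|\psi'(\mu)|\le K\rho$. Therefore

$$
\Lambda_f(\lambda)-\Lambda(\lambda)=o(\rho^2).
$$

Starting from $x\in U$, use a stationary rule that is conserving at $\lambda$ until the chain is at $z$, and use $f$ from then on. By Lemma 3.1(ii) and (iv), this policy stays in $U$ and has $R_N\le N\,o(\rho^2)$.

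Along any sequence $\lambda\to\lambda_0$, the two rules converge on a subsequence. The limit policy uses only pairs in $\mathbb K_0$, so $(W_t)$ is a martingale under it. Its second rule $f_*$ belongs to $\mathbb F(\lambda_0)$ and has $\Lambda_{f_*}''(\lambda_0)=\sigma^2$. Hence the inequality in (4.2) is an equality for $f_*$ on $S_{f_*}$. By (2.2), the limit policy has $|\tilde EW_N^2-N\sigma^2|\le K$.

Continuity and (4.3) now give $|\tilde EG-N\sigma^2|\le K\sqrt N\le\varepsilon N/2$ for the original policy when $\delta$ is small. For this policy the left side of (4.4) is therefore at most $\varepsilon N(\theta+\rho^2)$. Since $U=S$ when $\varsigma=-1$, both assertions follow. $\square$

**5. Comparison functions and proof of Theorem 3.3.** A *profile* is a nondecreasing function $\Psi:\mathbb R\to\mathbb R$ that has a Lipschitz derivative and is affine near $+\infty$ and near $-\infty$. Writing $v=s/t$ and $\lambda=\Psi'(v)$, define

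$$
\Phi_t(x,s):=e^{-t\Psi(v)+h_\lambda(x)},\qquad \Delta(v):=\Psi(v)-\lambda v+\Lambda(\lambda).
$$

Since $\lambda\ge0$,

$$
\Delta(v)\ge\Psi(v)-I(v). \tag{5.1}
$$

Let $v'=(s-Z_N)/(t-N)=v-D/(t-N)$. By (3.1),

$$
E_x^\pi\Phi_{t-N}(X_N,s-Z_N)=\Phi_t(x,s)\,e^{N\Delta(v)}\,\tilde E_x^\pi e^{\varsigma R_N+Y}, \tag{5.2}
$$

where

$$
Y=-(t-N)[\Psi(v')-\Psi(v)-\lambda(v'-v)]+h_{\Psi'(v')}(X_N)-h_\lambda(X_N).
$$

For fixed $N$, $Y=O(1/t)$ uniformly in $v$. Indeed, when $|v|$ is large, $v$ and $v'$ lie on the same affine piece and $Y=0$. Lemma 3.1 therefore gives

$$
\log\frac{\mathcal T^N\Phi_{t-N}(x,s)}{\Phi_t(x,s)}=N\Delta(v)+O(1/t). \tag{5.3}
$$

This is a lower bound for all $x$, and an upper bound for $x\in U$ and $\lambda$ near $\lambda_0$. In upper bounds the comparison function is given the value $+\infty$ outside $U$. This is harmless, since the policies used never leave $U$.

Fix $c<v_1<v_2<c_+$, and let $K_0$ be the constant of Lemma 3.2 for $v_2$.

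LEMMA 5.1. *Let $u_t(x,s)=a_t(x)\Phi_t(x,s)$, where $a_t(x)>0$.*

(i) *If $\mathcal T^Nu_{t-N}\le u_t$ on $U\times\mathbb R$ for large $t$, then $V_t\le Ku_t$ there for large $t$.*

(ii) *Suppose that $(a_t)$ is bounded, $\Psi\ge0$ and $\Psi(v_1)\ge K_0$. If $\mathcal T^Nu_{t-N}\ge u_t$ for $s\le tv_1$ and large $t$, then $V_t\ge\kappa u_t$ for $s\le tv_2$ and large $t$.*

PROOF. (i) The function $V_t$ vanishes for $s>bt$, and $u_t$ is bounded away from zero for $s\le bt$. Choose $K$ so that the claim holds at $N$ consecutive large times, and apply (2.1) inductively.

(ii) By Lemma 3.2, a single $\kappa$ works at $N$ consecutive large times, and also for $tv_1\le s\le tv_2$ at all later times. If $s\le tv_1$ and $t$ is large, then $v'\le v_2$, so induction applies. $\square$

Profiles will be obtained from a $C^2$ function $\psi$ defined near $c$, with $\psi(c)=I(c)$ and $\psi'(c)=\lambda_0$, in two ways.

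The *tangent extension* continues $\psi$ by its tangent lines outside a small interval around $c$. Its slopes stay near $\lambda_0$, and $\Delta$ is constant on each of the two lines.

The *steep extension* is used when $\psi>I$ on a punctured neighborhood of $c$. To the left of a small interval around $c$ it levels off at once, at a value above the values of $I$ there. To the right it rises at once above $\max\{K_0,I(v_2)+1\}$ and then levels off. It meets the conditions on $\Psi$ in Lemma 5.1(ii). By (5.1), for every $\delta>0$ the function $\Delta$ has a positive lower bound on $\{v\le v_1:|v-c|\ge\delta\}$.

PROOF OF THEOREM 3.3. Let $c$ be as in Lemma 4.1, and suppose first that $\beta>0$. Take $0<\beta_-<\beta<\beta_+$ and put

$$
\psi_\pm(v)=I(c)+\lambda_0(v-c)+\beta_\pm(v-c)^2/2 .
$$

Let $\Psi_+$ be a steep extension of $\psi_+$, and let $\Psi_-$ be a tangent extension of $\psi_-$. By (5.1), $\Delta_+\ge\kappa\rho^2$ near $c$. By (4.1), for every $v$,

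$$
\Delta_-=\Lambda(\lambda)-\Lambda(\lambda_0)-c(\lambda-\lambda_0)-\frac{\rho^2}{2\beta_-}\le-\kappa\rho^2 .
$$

Put $\theta_\pm=\beta_\pm/(2(t-N))$. For $v$ near $c$ and large $t$, the Lipschitz property of $h_\lambda$ gives $|Y+\theta_\pm D^2|\le L_0\theta_\pm|D|$, with $L_0$ independent of $N$. Take $\varepsilon<\kappa$ and choose $N$ by Theorem 4.3. Then (5.2) yields

$$
\mathcal T^N\Phi^+_{t-N}\ge e^{-\theta_+N(\sigma^2+\varepsilon)}\Phi_t^+,\qquad
\mathcal T^N\Phi^-_{t-N}\le e^{-\theta_-N(\sigma^2-\varepsilon)}\Phi_t^-
$$

for $v$ in a neighborhood of $c$, on $S$ and on $U$ respectively. Outside that neighborhood the same inequalities follow from (5.3) for large $t$, the first one for $v\le v_1$.

Lemma 5.1 thus applies to $t^{-\alpha_\pm}\Phi_t^\pm$, where $\alpha_\pm=\beta_\pm(\sigma^2\pm2\varepsilon)/2$. Since $n\Psi_\pm(s_n/n)=nI(s_n/n)+O(1)$,

$$
\kappa\,n^{-\alpha_+}\le e^{nI(s_n/n)}V_n(x,s_n)\le K\,n^{-\alpha_-}
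$$

for large $n$. Let $\varepsilon\to0$, and then $\beta_\pm\to\beta$. For $f\in\mathbb F(\lambda_0)$, the function $\varsigma(\Lambda_f-\Lambda)$ has a minimum at $\lambda_0$. Hence $\varsigma(\sigma^2-1/\beta)\ge0$, which gives the stated bounds on $\alpha$.

Suppose now that $\beta=0$, so that $\varsigma=-1$. By (3.1) and Markov's inequality,

$$
V_n(x,s_n)\le Ke^{n\Lambda(\lambda_0)-\lambda_0s_n}\le Ke^{-nI(s_n/n)}.
$$

For the lower bound use $\Psi_+$ with $N=1$ and any $\beta_+>0$. Near $c$ one has $\Delta_+\ge0$ and $|Y|\le K\beta_+/t$, with $K$ independent of $\beta_+$. Together with (5.3), this shows that Lemma 5.1(ii) applies with $a_t=t^{-K\beta_+}$. Let $\beta_+\to0$. $\square$

**6. The exact order at a regular threshold.** From now on $c$ is regular. Near $c$, $I'$ is the inverse of $\Lambda'$, so $I$ is $C^3$ there. Put

$$
\beta=I''(c),\quad \sigma^2=\sigma^2(\lambda_0),\quad g_\lambda=\partial_\lambda h_\lambda,\quad g=g_{\lambda_0},\quad Q_*(\cdot|x)=Q_{\lambda_0}(\cdot|x,f_0(x)).
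$$

The regret is nonnegative, and near $\lambda_0$ it is bounded together with its second $\lambda$-derivative. Taylor's formula therefore gives $|\partial_\lambda r_\lambda|\le K\sqrt{r_\lambda}$, that is,

$$
\Big|\int[\xi-\Lambda'(\lambda)+g_\lambda(y)-g_\lambda(x)]\,dQ_\lambda(\cdot|x,a)\Big|\le K\sqrt{r_\lambda(x,a)}. \tag{6.1}
$$

It also gives $r_{\lambda_0}\le K(r_\lambda+\rho^2)$. By Definition 3.4(ii),

$$
d\big(Q_\lambda(\cdot|x,a),Q_*(\cdot|x)\big)\le K\big(\sqrt{r_\lambda(x,a)}+\rho\big),\qquad x\in U. \tag{6.2}
$$

By (6.1), $\zeta=\xi-c+g(y)-g(x)$ is a martingale increment under $Q_*$. Its stationary second moment is $\sigma^2$, which is consequently the stationary mean of $(\xi-c)^2+2g(y)(\xi-c)$. Since $\alpha=\beta\sigma^2/2$, Poisson's equation provides a function $k$, taken to be zero outside $U$, such that

$$
\chi(x,y,\xi):=\alpha-\tfrac12\beta(\xi-c)^2-\beta g(y)(\xi-c)+k(y)-k(x)
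$$

has mean zero under $Q_*(\cdot|x)$ for every $x\in U$. Set $\varphi_t=t^{-\alpha}e^{k(x)/t}\Phi_t$.

LEMMA 6.1. *Suppose that $\Psi$ is $C^3$ near $c$ and agrees with $I$ to second order at $c$. For $v$ near $c$, large $t$ and all $(x,a)\in\mathbb K$,*

$$
\int\varphi_{t-1}(y,s-\xi)\,dQ(\cdot|x,a)=\varphi_t(x,s)\exp\{\Delta(v)+\varsigma r_\lambda(x,a)+\mathcal E\},
$$

*where $|\mathcal E|\le r_\lambda(x,a)/2+K(|v-c|/t+t^{-2})$.*

PROOF. Take $N=1$ in (5.2). Taylor's formula gives

$$
Y+\alpha\log\frac t{t-1}+\frac{k(y)}{t-1}-\frac{k(x)}t=\frac{\chi}t+O\Big(\frac{|v-c|}t+\frac1{t^2}\Big).
$$

Moreover $\int\chi\,dQ_\lambda=O(\sqrt{r_\lambda}+|v-c|)$. On $U$ this follows from (6.2), and outside $U$ it holds because the regret is bounded away from zero. Finally, $K\sqrt r/t\le r/2+K^2/t^2$. $\square$

Let $\Psi_+$ be a steep extension of $I(v)+(v-c)^4$, and let $\Psi_-$ be a tangent extension of $I(v)-(v-c)^4$. Near $c$, (5.1) gives $\Delta_+\ge(v-c)^4$. Since $I(v)-\lambda v+\Lambda(\lambda)=O((\lambda-I'(v))^2)$,

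$$
\Delta_-=-(v-c)^4+O(|v-c|^6)\le-(v-c)^4/2 .
$$

Young's inequality gives $K|v-c|/t\le(v-c)^4/2+K't^{-4/3}$. Using Lemma 6.1 near $c$ and (5.3) elsewhere,

$$
\mathcal T\varphi^+_{t-1}\ge e^{-Kt^{-4/3}}\varphi_t^+,\qquad \mathcal T\varphi_{t-1}^-\le e^{Kt^{-4/3}}\varphi_t^-
$$

on the sets required in Lemma 5.1. That lemma therefore applies to $e^{\pm K''t^{-1/3}}\varphi^\pm_t$ for a suitable $K''$.

Henceforth $\varphi_t$ is formed with $\Psi=I$ near $c$, and $w_t:=V_t/\varphi_t$. It has been shown that, for large $t$ and $|v-c|\le2t^{-1/4}$,

$$
w_t(x,s)\ge\kappa\quad(x\in S),\qquad w_t(x,s)\le K\quad(x\in U). \tag{6.3}
$$

This proves the first assertion of Theorem 3.5.

**7. Convergence of the prefactor.** Assume that $c$ is also nonlattice. Two values of $w$ will be compared by coupling a conserving process with an optimal one.

Let $\hat Q$ be the probability kernel proportional to $\varphi_{t-1}(y,s-\xi)\,Q(dy,d\xi|x,a)$. Its density with respect to $Q_\lambda$, where $\lambda=I'(v)$, is $1+O(1/t)$. Since $\Delta=0$ when $\Psi=I$, equation (2.1) and Lemma 6.1 give, for $|v-c|\le t^{-1/4}$,

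$$
w_t(x,s)=\operatorname{opt}_a\;e^{\varsigma r_\lambda+\mathcal E}\int w_{t-1}\,d\hat Q,\qquad |\mathcal E|\le r_\lambda/2+Kt^{-5/4}. \tag{7.1}
$$

Fix $M>0$, $\delta\in(0,1)$ and a large integer $t_0$. For $i=1,2$ take starting points $(n_i,x_i,s_i)$ with $x_i\in U$ and $|s_i-n_ic|\le M\sqrt{n_i}$. Let $n=\min(n_1,n_2)$ be large. The constants $K$ may depend on $M$, but not on $\delta$, $t_0$ or the starting points.

Run two independent processes $(X^i_t,s^i_t)$ under $\hat Q$, with $t$ decreasing from $n_i$. The first uses a Borel choice of actions that are conserving at $I'(v)$. The second uses optimal actions in (7.1), and its regret at time $t$ is denoted by $r_t$. Each process is stopped when $|v-c|>t^{-1/4}$ or $t=t_0$. It is *active* before then, and all quantities attached to it are frozen afterwards.

Let $w^i_t$ be the value of $w$ along process $i$, and let $E_t$ denote conditional expectation given both histories. If $\varsigma=1$, then while the respective process is active,

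$$
w^1_t\le e^{Kt^{-5/4}}E_tw^1_{t-1},\qquad w^2_t\ge e^{r_t/2-Kt^{-5/4}}E_tw^2_{t-1}. \tag{7.2}
$$

If $\varsigma=-1$, the inequalities are reversed and the exponents change sign. In both cases

$$
E\sum_tr_t\le K. \tag{7.3}
$$

For $\varsigma=1$, iterating (7.2) and using (6.3) bounds $E\exp(\sum r_t/2)$. For $\varsigma=-1$, the process $w^2$ is bounded and $E_tw_{t-1}^2-w_t^2\ge\kappa r_t-Kt^{-5/4}$.

For either process put $m_t=v_t-g_{I'(v_t)}(X_t)/t$. Then

$$
m_{t-1}-m_t=-\frac{\xi-v+g_\lambda(y)-g_\lambda(x)}t+O(t^{-2}). \tag{7.4}
$$

Since $\Lambda'(\lambda)=v$, (6.1) shows that this increment has conditional mean $O(\sqrt{r_t}/t+t^{-2})$. The inequalities of Doob and Cauchy–Schwarz, with (7.3), give

$$
E\max_{t\le t'\le n_i}|m^i_{t'}-c|\le Kt^{-1/2}. \tag{7.5}
$$

Summing over dyadic intervals, the probability that either process stops before reaching $t_0$ is at most $Kt_0^{-1/4}$.

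Let $B=2b+2\sup|g_\lambda|+1$, with the supremum taken over states and over $\lambda$ near $\lambda_0$. An *encounter* is a time at which both processes are active and $|s_t^1-s_t^2|\le B$. A *meeting* is an encounter with $X_t^1=X_t^2$ and $0\le\varsigma(s_t^1-s_t^2)\le\delta$.

LEMMA 7.1. *For every integer $J$, the probability of fewer than $J$ encounters has upper limit at most $Kt_0^{-1/4}$ as $n\to\infty$.*

PROOF. Consider an interval $[a,\ell^2a]$ below $n$, where $a>t_0$ and $\ell\ge2$ are integers. Let $\bar r$ be the expected regret incurred in it, and put $\gamma=\ell^{-1}+\sqrt{\bar r}+a^{-1/4}$. Set $u_t=\sqrt a\,|m_t^1-m_t^2|$. Starting at $\ell^2a$, let $\nu$ be the first time at which there is an encounter, a process is inactive, $u_t\ge1$, or $t=a$.

By the choice of $B$, the sign of $m^1-m^2$ is constant up to and including $\nu$. Hence the expected total absolute drift of $u$ up to $\nu$ is at most $K\gamma$. With (7.5), this gives $Eu_\nu\le K\gamma$ and $P[u_\nu\ge1]\le K\gamma$. The increments of $u$ are $O(a^{-1/2})$, so $u_\nu\le2$ unless $\nu=\ell^2a$. Expanding $u_\nu^2-u_{\ell^2a}^2$ now shows that the expected sum of the conditional variances of the increments of $u$ up to $\nu$ is at most $K\gamma$.

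By independence, (6.2) and (7.4), the conditional variance at time $t$ is at least

$$
\frac a{t^2}\big(q(X_t^1)-Kt^{-1/4}\big),\qquad q(x):=\int\zeta^2\,dQ_*(\cdot|x).
$$

Poisson's equation gives $q(x)=\sigma^2+j(x)-\int j(y)\,dQ_*(\cdot|x)$ for some $j$. Summation by parts then yields

$$
\sigma^2\,E\sum_{\nu<t\le\ell^2a}\frac a{t^2}\le K\gamma .
$$

Here $\sigma^2>0$, since otherwise equally long loops would have equal costs. On $\{\nu=a\}$ the sum is at least $1/2$, so $P[\nu=a]\le K\gamma$. Thus the probability that both processes remain active throughout the interval without an encounter is at most $K\gamma$.

Take $J+\lceil K\ell^2\rceil$ disjoint intervals of this form, all with $a>\max(t_0,\ell^4)$. By (7.3), at least $J$ of them have $\bar r\le\ell^{-2}$. For large $n$, the probability in the statement is therefore at most $Kt_0^{-1/4}+KJ/\ell$. Let $\ell\to\infty$. $\square$

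LEMMA 7.2. *If $t_0$ is large, depending on $\delta$, the probability of no meeting has upper limit at most $Kt_0^{-1/4}$ as $n\to\infty$.*

PROOF. First let two independent chains evolve under $Q_*$, from states in $U$ and with a budget gap in $[-B,B]$. By aperiodicity they can reach $z$ simultaneously. By the nonlattice condition they can then follow equally long loops after which $\varsigma(s^1-s^2)\in(0,\delta)$. Identical loops of any large length may be appended.

Let $\Theta\le1$ be a nonnegative Lipschitz function that is positive exactly on $(0,\delta)$. By compactness of $[-B,B]$, there are $N$ and $p>0$ such that, after $N$ steps,

$$
E\big[\mathbf 1_{\{X^1=X^2\}}\,\Theta(\varsigma(s^1-s^2))\big]\ge2p
$$

for all such initial data. Replacing the kernels one at a time shows that this expectation remains at least $p$ for history-dependent kernels on $U$ that are sufficiently close to $Q_*$ in the distance $d$.

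Call a step *costly* if $r_t>\eta$. Take $\eta$ small and $t_0$ large. Then every step that starts outside $U$ or can leave $U$ is costly. By (6.2), all other steps of either process have kernels sufficiently close to $Q_*$.

Until the first meeting, launch a trial at each encounter that comes at least $N$ steps after the previous launch. Compare the trial with one that switches to $Q_*$ at the first costly step or stop. It follows that, with conditional probability at least $p$, the trial produces a meeting, a stop or a costly step within $N$ steps. The first two outcomes end all trials. Hence (7.3) gives

$$
p\,E[\text{number of trials}]\le1+K/\eta .
$$

If there are $J$ encounters and no meeting, there are at least $J/N$ trials. This event has probability at most $N(1+K/\eta)/(pJ)$. Apply Lemma 7.1 and let $J\to\infty$. $\square$

PROOF OF THEOREM 3.5. Only the convergence remains to be proved. Let $\varsigma=1$. At a meeting $V_t(X_t^1,s_t^1)\le V_t(X^2_t,s_t^2)$, because $V_t$ is nonincreasing in $s$, and the two values of $\log\varphi_t$ differ by at most $K\delta$. Thus $w_t^1\le e^{K\delta}w_t^2$.

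Apply optional stopping to (7.2), stopping each process at the first meeting or when it ceases to be active. Since $w^1$ is bounded,

$$
w_{n_1}(x_1,s_1)\le e^{K(\delta+t_0^{-1/4})}\,w_{n_2}(x_2,s_2)+K\,P[\text{no meeting}].
$$

If $\varsigma=-1$, the same inequality holds with the indices exchanged. In either case the two starting points can be interchanged, so Lemma 7.2 and (6.3) give

$$
\limsup_{n\to\infty}|w_{n_1}(x_1,s_1)-w_{n_2}(x_2,s_2)|\le K(\delta+t_0^{-1/4}).
$$

Let $t_0\to\infty$ and then $\delta\to0$. As $M$ is arbitrary, $w_n(x,s_n)$ converges to a limit $C_*$ that depends on neither $x$ nor $(s_n)$. By (6.3), $C_*\in(0,\infty)$. Finally,

$$
\varphi_n(x,s_n)=n^{-\alpha}\exp\{-nI(s_n/n)+h_{\lambda_0}(x)+o(1)\},
$$

which completes the proof. $\square$

REMARK 7.3. Two questions are left open.

(i) Transient initial states require a different formula. Suppose that two states of cost $1$, each with holding probability $p\in(0,1)$, are traversed in succession before absorption at a state of cost $0$. Then $P[Z_n>nc]$ has order $np^{nc}$ for $0<c<1$, although the rate function is linear. What is the exponent at an arbitrary state of a multichain model?

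(ii) What is the subexponential factor at the null set of thresholds that neither theorem covers, in particular at the corners of $I$?
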